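\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{tikz}

\newcommand{\etal}{et~al.\xspace}
\newcommand{\subcap}[1]{\textbf{(#1)}}
\newcommand{\mypar}[1]{\smallskip\noindent{\bfseries #1.}}
\DeclareMathOperator{\sgn}{sgn}

\let\doendproof\endproof
\renewcommand\endproof{\qed\doendproof}

\title{A Short Proof for Optimal Morphs\\ of Planar Orthogonal Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Van Goethem, Speckmann, and Verbeek~\cite{GSV} proved that $s+1$ linear morphs suffice to turn a planar orthogonal drawing $\Gamma_I$ of a possibly disconnected graph into an equivalent drawing $\Gamma_O$, such that the drawing stays planar, orthogonal, and of linear complexity. Here $s$ is the \emph{spirality} of $\Gamma_I$ relative to $\Gamma_O$, which they showed can be taken to be $O(n)$ for drawings of complexity $n$.

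We give a short and self-contained proof of both statements. Each step of our morph tilts all segments that still have to rotate, which turns them into zigzags, and then straightens all these zigzags together. The main observation is that a slide should stretch the middle of a zigzag instead of removing it: the stretched middles certify that one linear morph can replace all slides.
\end{abstract}

\section{Introduction}

The study of planar morphs goes back to Cairns~\cite{Cairns} and Thomassen~\cite{Thomassen}, who showed that equivalent straight-line drawings can be deformed into each other without crossings. Alamdari~\etal~\cite{Alamdari} achieved this with $O(n)$ linear morphs for graphs with $n$ vertices, and proved that $\Omega(n)$ are sometimes needed.

For orthogonal drawings $\Gamma_I$ and $\Gamma_O$ with at most $n$ vertices and bends, one also wants all intermediate drawings to be orthogonal and to have complexity $O(n)$. Biedl~\etal~\cite{BLPS} gave such a morph with $O(n^2)$ linear morphs. Van Goethem and Verbeek~\cite{GV} reduced this number to $O(n)$ for connected graphs. They draw a grid of \emph{wires} over $\Gamma_O$, transfer it to $\Gamma_I$, and use $O(s)$ linear morphs, where the \emph{spirality} $s$ measures how far the transferred wires wind. Van Goethem, Speckmann, and Verbeek~\cite{GSV} then showed that $s+1$ linear morphs are enough, and that wires with $s=O(n)$ exist for disconnected graphs as well. Biedl, Lubiw, and Spalding-Jamieson~\cite{BLS} later obtained $O(n)$ linear morphs on a small grid for orthogonal box drawings of connected graphs. Their result covers neither disconnected graphs nor the bound $s+1$.

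The proof in~\cite{GSV} takes fifteen lemmata on top of the morph from~\cite{GV}. It bounds the spirality by shortcutting spirals in shortest wires. It merges slides by tracing staircases of links backwards through the morph and deriving a second, monotone grid of wires. It controls the complexity with windmills in the wires and a redraw step at the vertices, and it has to revisit the merging argument for each of these two operations. We prove the same theorem without any of these devices, using only elementary facts about plane graphs.

Several ingredients are not new. Wires and their spirality are from~\cite{GV}. From~\cite{GSV} we take the plan of spending one linear morph per unit of spirality and one more on rerouting wires near the edges, as well as the principle that nothing may change order along both axes. Slides, and the idea of twisting vertices and then removing zigzags, are due to Biedl~\etal~\cite{BLPS}. That zigzags of one orientation can be removed together was known~\cite{GV,BLS}. Counting angles around vertices and faces is standard since Tamassia~\cite{Tamassia}, and Aloupis~\etal~\cite{Aloupis} also connect components by paths that run along face boundaries.

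\mypar{Paper Outline}
In Section~\ref{sec:prelim} we recall the definitions and extend spirality from the wires to all segments. In Section~\ref{sec:wires} we construct wires of spirality $O(n)$ directly. Section~\ref{sec:slides} contains the key lemma, which straightens horizontal and vertical zigzags together and does not involve wires. In Section~\ref{sec:morph} we apply it $s+1$ times to obtain the main theorem (Theorem~\ref{thm:main}). We neither need nor reprove the intermediate result of~\cite{GSV} on morphs without a complexity bound.

\section{Preliminaries}\label{sec:prelim}

\mypar{Orthogonal drawings}
In an \emph{orthogonal drawing} vertices are points and edges are polylines made of horizontal and vertical line segments. Its \emph{complexity} is the number of vertices and bends. Two planar drawings of a graph are \emph{equivalent} if an orientation-preserving homeomorphism of the plane maps one to the other. This is necessary for a planar morph to exist. We can \emph{unify} two equivalent drawings by subdividing their edges, in the same way in both, until every bend is a vertex. This increases the complexity by a constant factor only. As in~\cite{GSV}, we therefore assume that $\Gamma_I$ and $\Gamma_O$ are equivalent planar orthogonal \emph{straight-line} drawings of a graph $G$ with $n$ vertices.

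In a \emph{linear morph} all vertices and bends move along straight lines at constant speeds as the time $t$ runs from $0$ to $1$. As in~\cite{GSV}, between two linear morphs we may insert or delete virtual bends, which do not change the drawing and may coincide with vertices.

We say that a set $a$ is \emph{left of} a set $b$ if $p.x<q.x$ for all $p\in a$ and $q\in b$, and \emph{weakly left of} $b$ if equality is allowed. The terms \emph{below} and \emph{weakly below} are defined likewise. All our morphs are planar for the following reason.
\begin{quote}
$(\ast)$ If $a$ is left of (below) $b$ at one end of a linear morph and weakly left of (weakly below) $b$ at the other end, then $a$ and $b$ are disjoint for $0<t<1$.
\end{quote}

\mypar{Wires}
The \emph{wires} of $\Gamma_O$ are a vertical line between any two consecutive distinct $x$-coordinates of vertices, and a horizontal line between any two consecutive distinct $y$-coordinates. Let $\Gamma$ be an orthogonal straight-line drawing equivalent to $\Gamma_O$. An \emph{equivalent set of wires} in $\Gamma$ has a simple orthogonal polyline for each of these lines. The polyline starts and ends in the direction of the line, splits the vertices in the same way, and crosses the same edges and wires in the same order. The straight parts of a wire are its \emph{links}, and the \emph{spirality} of a link is the number of left turns minus the number of right turns that precede it on its wire. We say that $\Gamma$ \emph{has spirality $s$} if it has an equivalent set of wires in which the largest absolute spirality of a link is $s$.

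\mypar{Overlays}
Cut off the wires at a large rectangle, the \emph{frame}. The drawing, its wires, and the frame form an \emph{overlay}, denoted by $\Delta$ for $\Gamma$ and by $\Delta_O$ for $\Gamma_O$. In both overlays the wires form a grid, and corresponding cells have the same content: nothing, one edge passing through, or one vertex whose edges leave through different sides. So the wires are equivalent exactly if $\Delta$ and $\Delta_O$ are equivalent drawings, with each side of the frame matched to the same side.

We unify the two overlays by subdividing the wires. We call the vertices and edges of the resulting graph \emph{nodes} and \emph{segments}. Thus the nodes on $G$ are its vertices and its crossings with wires. Every edge of $G$ is crossed by a wire, so an overlay is connected apart from isolated vertices. For distinct segments $e$ and $f$ with a common node, let $\angle(e,f)\in\{1,2,3\}$ be the counterclockwise angle from $e$ to $f$ in $\Delta$, in quarter turns. Let $\angle_O(e,f)$ be that angle in $\Delta_O$.

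\begin{lemma}\label{lem:sigma}
There is a unique integer function $\sigma$ on the segments that is zero on the frame and satisfies, for any two segments $e$ and $f$ with a common node,
\begin{equation}\label{eq:sigma}
\sigma(f)-\sigma(e)=\angle(e,f)-\angle_O(e,f).
\end{equation}
\end{lemma}
\begin{proof}
Ignore isolated vertices and form the medial graph. It has a point on each segment and an arc through each corner of each face, which we direct counterclockwise around the node of that corner. Weight each arc by the angle of its corner in $\Delta$ minus the angle in $\Delta_O$. Every face of the medial graph is bounded by a directed cycle, which passes through the corners at one node or through the corners of one face of the overlay. These cycles have weight zero: in both drawings the angles at a node sum to $4$, and the angles of a face with $c$ corners sum to $2c-4$ (or $2c+4$ for the outer face). The medial graph is plane and connected, so the weights are the differences of a function $\sigma$, unique up to an additive constant. Summing over the corners between $e$ and $f$ gives~\eqref{eq:sigma}. By~\eqref{eq:sigma}, $\sigma$ is constant on the frame, and we choose this constant to be zero.
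\end{proof}

By~\eqref{eq:sigma}, the change of $\sigma$ along a walk is its net number of left turns in $\Delta$ minus that number in $\Delta_O$. Hence the direction of a segment $e$ in $\Delta$ is its direction in $\Delta_O$ rotated counterclockwise by $\sigma(e)$ quarter turns, and on the wires $\sigma$ is the spirality. Moreover, $\sigma$ is constant along each edge of $G$ and agrees on the four segments at a crossing. Note that the lemma and its proof remain valid if we add further edges to both overlays, as long as the overlays stay equivalent.

\section{Linear spirality for disconnected graphs}\label{sec:wires}

We first connect $G$ and then draw the wires along the boundaries of the faces. The connecting edges are removed again, so they may have any number of bends. Only their net turning matters.

Enclose $\Gamma_I$ and $\Gamma_O$ in a frame. For a face $F$ inside the frame, let $n_F$ be the number of edge sides and isolated vertices on its boundary, so that $\sum_F n_F=O(n)$. One component of the boundary encloses $F$, and we call the others \emph{holes}. The \emph{tour} of $F$ walks once along the enclosing component with $F$ on its left, starting from corresponding points inside an edge in the two drawings. The \emph{heading} at a point of the tour is the number of left turns minus the number of right turns made so far, where turning around at a leaf counts as two right turns. A path \emph{follows} the tour if it runs parallel to it at a small distance inside $F$, forwards or backwards, without passing the starting point. The net turn of such a path is the difference between the headings at its two ends.

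\begin{lemma}\label{lem:connect}
We can add edges with bends to both framed drawings, without splitting a face, such that they become equivalent planar orthogonal drawings of a connected graph, and in both drawings all headings of each face $F$ have absolute value $O(n_F)$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_h$ be the holes of $F$, and let $C_i$ contribute $n_i$ to $n_F$. Choose distinct points $p_1,\dots,p_h$ on the tour and a point $q_i$ on the boundary walk of each $C_i$. We take them in the interior of edges, unless $C_i$ is an isolated vertex, and at corresponding places in the two drawings. We will join each $p_i$ to $q_i$. No matter how we draw these edges in $F$ without crossings, they do not split $F$, and we obtain the same connected graph with the same rotation system and outer face. So equivalence is automatic, and we can treat each drawing on its own and insert the edges in any order.

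Initially all headings are $O(n_F)$. Among the remaining holes, let $C_i$ be one that reaches farthest to the left. A leftward ray from a leftmost point of $C_i$ then hits the current tour without meeting another hole. Draw the new edge from $p_i$ by following the tour to this ray, running along the ray, and following the boundary of $C_i$ to $q_i$. The new tour is the old tour with an excursion at $p_i$: out along the new edge, once around $C_i$, and back. Apart from $O(n_i)$ turns, this excursion only follows the old tour to some place and back again. Thus every new heading is within $O(n_i)$ of an old heading. Over all holes, the largest absolute heading grows by $O(n_F)$.
\end{proof}

\begin{theorem}\label{thm:wires}
The drawing $\Gamma_I$ has an equivalent set of wires of spirality $O(n)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:connect}. After a small shift, the wires of $\Gamma_O$ avoid the bends and endpoints of the new edges and the starting points of the tours. Mark the points where they meet edges or the frame. Mark corresponding points in $\Gamma_I$, in the same order along each edge and away from bends.

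Each face $F$ is now an open disk, which the wires of $\Gamma_O$ meet in straight \emph{chords}. In $\Gamma_I$ we let each chord leave the tour perpendicularly at its first marked end, follow the tour, and return perpendicularly at its other end. Different chords keep different distances from the tour, and chords that pass more marked points keep a larger distance. Then two chords cross once if their ends alternate along the tour, and are disjoint otherwise. The same holds in $\Gamma_O$. The chords that cross a given chord are parallel in $\Gamma_O$ and hence pairwise disjoint, so in both drawings their ends determine the order of these crossings. Therefore the chords form an equivalent set of wires in $\Gamma_I$.

Take $\sigma$ from Lemma~\ref{lem:sigma} for the overlays including the new edges. Along the tour of $F$ it changes by the difference of the headings in the two drawings, so it varies by $O(n_F)$. We can reach every edge from the frame through a sequence of distinct faces in which consecutive faces share a segment. Hence $|\sigma|\le\sum_F O(n_F)=O(n)$ on all edges. A chord in $F$ starts with the value of $\sigma$ on the segment that it leaves. As it follows the tour, its spirality changes by $O(n_F)$. So all links have spirality $O(n)$, and we can delete the new edges.
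\end{proof}

\section{Combining slides}\label{sec:slides}

A \emph{zigzag} is an orthogonal polyline with exactly one left turn and one right turn. It consists of a \emph{middle} and two \emph{stubs}. In this section $D$ is any planar orthogonal drawing in which every edge is straight or a zigzag. Its \emph{pieces} are the straight edges, the middles, and the stubs. An isolated vertex counts as a straight edge of length zero.

\begin{lemma}\label{lem:zigzags}
There is a straight-line drawing $D'$ equivalent to $D$ in which every middle has shrunk to a point and all other pieces keep their directions, such that the following holds. Of any two disjoint pieces of different edges, one is left of the other in both $D$ and $D'$, or one is below the other in both $D$ and $D'$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (0,.8)--(0,0)--(1.5,0)--(1.5,-.8);
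\fill (.5,.5) circle (1.5pt) node[right] {$p$};
\fill (1,-.5) circle (1.5pt) node[left] {$q$};
\node[left] at (0,0) {$(\alpha,0)$};
\node[right] at (1.5,0) {$(\beta,0)$};
\draw[->] (3,0)--(3.8,0);
\begin{scope}[xshift=4.5cm]
\draw[thick] (0,0)--(3,0) node[right] {$m$};
\draw[thick] (1.5,.8)--(1.5,-.8);
\fill (2,.5) circle (1.5pt) node[right] {$p$};
\fill (1,-.5) circle (1.5pt) node[left] {$q$};
\draw[dotted,thick] (2,.5)--(2,0) (1,-.5)--(1,0);
\end{scope}
\end{tikzpicture}
\caption{A slide aligns the stubs and stretches the middle $m$. If $p$ overtakes $q$, then afterwards $p$ lies directly above $m$ and $q$ directly below it.}
\label{fig:slide}
\end{figure}

\begin{proof}
Let $m=[\alpha,\beta]\times\{0\}$ be a horizontal middle. Up to reflection, its upper stub is attached at $(\alpha,0)$ and its lower stub at $(\beta,0)$. The \emph{slide} of $m$ moves the following endpoints of pieces to the right by $\beta-\alpha$, at uniform speed: both endpoints of the upper stub, the right endpoint of $m$, and every endpoint $(x,y)$ with $x>\beta$, or with $x\ge\alpha$ and $y>0$. All other endpoints stay. The stubs become aligned, while $m$ doubles in length (see Fig.~\ref{fig:slide}).

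Only its own stubs touch $m$, so every vertical piece moves rigidly or not at all. On every horizontal line, whatever moves lies to the right of whatever stays, except on $m$ itself. Hence pieces that touch keep touching, no piece gets shorter or changes direction, and we have the first of the following properties. The second is immediate from the definition.
\begin{description}
\item[(S1)] Disjoint pieces of different edges that meet a common horizontal line stay disjoint and keep their order on that line.
\item[(S2)] If an endpoint $p$ moves, an endpoint $q$ stays, and initially $p.x\le q.x$, then initially $\alpha\le p.x\le q.x\le\beta$ and $q.y\le 0\le p.y$.
\end{description}

In a first phase we slide all horizontal middles, one after the other. In a second phase we slide all vertical middles, with the roles of the axes exchanged. Finally we shrink each middle to the point where its stubs meet, and call the result $D'$. If we disregard the parts of the middles that protrude beyond their stubs, then the whole process is a deformation through planar drawings. So $D'$ is equivalent to $D$.

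Let $a$ and $b$ be disjoint pieces of different edges. Say that two pieces \emph{overlap} if some vertical line meets both. If $a$ and $b$ never overlap during the first phase, then one is left of the other throughout, since the second phase changes no $x$-coordinate. So assume that they overlap at some moment of the first phase. Being disjoint, one of them, say $a$, is then below the other. This is also true in $D$, since the first phase changes no $y$-coordinate. We show that it is true in $D'$.

A \emph{chain} is a sequence of pieces from $a$ to $b$ whose inner elements are horizontal middles, and in which each element overlaps the next and is weakly below it. At the moment above, $(a,b)$ is a chain. Suppose that two consecutive elements of a chain overlap at some time during the slide of a horizontal middle $m$, but not at its end. Then a moving endpoint $p$ of one has overtaken a resting endpoint $q$ of the other, and (S2) applies. After the slide, $p.x$ and $q.x$ both lie in $[\alpha,2\beta-\alpha]$, so both pieces overlap $m$. In particular neither of them is $m$. By (S2), the piece of $p$ is above $m$ or is its upper stub, and the piece of $q$ is below $m$ or is its lower stub. Inserting $m$ between them therefore repairs the chain. Hence a chain exists at the end of the first phase.

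Consider two consecutive elements of this chain. If they belong to the same edge, then they are a horizontal middle and one of its stubs, and the first stays weakly below the second during the second phase. Otherwise they are disjoint, because they are $a$ and $b$ or one of them is a middle. Then the first stays strictly below the second, by (S1) with the axes exchanged. This case occurs at least once, as $a$ and $b$ belong to different edges. So $a$ is below $b$ after the second phase, and shrinking the middles preserves this.
\end{proof}

\section{A morph of linear complexity}\label{sec:morph}

\subsection{Tilting}

Let $\Delta$ be an overlay and let $\sigma$ be its function from Lemma~\ref{lem:sigma}. We want to rotate every segment $e$ counterclockwise by $r(e)=-\sgn\sigma(e)$ quarter turns. To this end we turn $e$ into a zigzag whose very short stubs already have the new direction.

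\begin{lemma}\label{lem:tilt}
For every $\varepsilon>0$ there is a planar orthogonal drawing $\tilde\Delta$ equivalent to $\Delta$ with the following properties.
\begin{enumerate}
\item Each segment with $\sigma=0$ is straight and has its old direction. Each other segment is a zigzag whose middle has the old direction.
\item Each node, together with its incident stubs, lies within distance $\varepsilon$ of its old position. If $\sigma=0$ on all edges of $G$, then no vertex of $G$ has moved.
\item Lemma~\ref{lem:zigzags} turns $\tilde\Delta$ into an overlay $\Delta'$ whose function is $\sigma'=\sigma-\sgn\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $z\mapsto z-\sgn z$ on the integers is nondecreasing and does not increase distances. So by~\eqref{eq:sigma}, for two segments $e$ and $f$ with a common node,
\begin{equation}\label{eq:angle}
\angle(e,f)+r(f)-r(e)\;=\;\angle_O(e,f)+\sigma'(f)-\sigma'(e)
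\end{equation}
lies between $\angle_O(e,f)$ and $\angle(e,f)$, and hence in $\{1,2,3\}$.

Let $\delta>0$ be small. On each maximal horizontal path of $\Delta$, keep the $y$-coordinate of the leftmost node and change the others such that each segment $e$ rises by $2\delta r(e)$ from left to right. On each maximal vertical path, keep the $x$-coordinate of the lowest node and change the others such that each segment $e$ leans left by $2\delta r(e)$ from bottom to top. The two changes affect different coordinates and do not interfere. Draw each segment with $r(e)\neq0$ as a zigzag with stubs of length $\delta$ perpendicular to its old direction. Properties~1 and~2 hold for small $\delta$; note that a horizontal or vertical path through a vertex of $G$ lies entirely on $G$.

For small $\delta$, two segments can only meet close to a common node. There, a segment $e$ leaves in its old direction rotated by $r(e)$. If $r(e)\ne0$, it then continues in the open quadrant between its old and its new direction (see Fig.~\ref{fig:step}(a)). By~\eqref{eq:angle} the new directions at a node are distinct and have the old cyclic order. No two segments use the same quadrant, as they would exchange their directions and~\eqref{eq:angle} would equal $-1$. So $\tilde\Delta$ is planar and equivalent to $\Delta$.

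In $\Delta'$ each segment $e$ is straight and has been rotated by $r(e)$. Since $r$ is zero on the frame and constant along each edge of $G$, the drawing $\Delta'$ is again the overlay of a straight-line drawing of $G$. Its angles are given by~\eqref{eq:angle}, so its function is $\sigma'$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1]
\draw[gray,dotted,thick] (-.9,0)--(.9,0) (0,-.9)--(0,.9);
\draw[thick] (0,0)--(0,.25)--(.9,.25) (0,0)--(-.25,0)--(-.25,.9)
             (0,0)--(0,-.25)--(-.9,-.25) (0,0)--(.25,0)--(.25,-.9);
\draw[fill=white] (0,0) circle (2pt);
\node at (0,-1.25) {(a)};
\begin{scope}[xshift=2.2cm]
\draw[thick] (0,0)--(3,0);
\draw[blue] (1.4,-.9)--(1.4,-.4)--(.25,-.4)--(.25,.4)--(1.4,.4)--(1.4,.9);
\draw[blue] (2.3,-.9)--(2.3,-.2)--(.5,-.2)--(.5,.2)--(2.3,.2)--(2.3,.9);
\draw[fill=white] (0,0) circle (2pt) node[left] {$u$};
\draw[fill=white] (3,0) circle (2pt) node[right] {$v$};
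\node at (1.5,-1.25) {(b)};
\end{scope}
\begin{scope}[xshift=6.9cm]
\draw[thick] (0,-.7)--(0,0)--(1.7,0)--(1.7,.7);
\draw[fill=white] (0,-.7) circle (2pt) node[left] {$u$};
\draw[fill=white] (1.7,.7) circle (2pt) node[right] {$v$};
\node at (.85,-1.25) {(c)};
\end{scope}
\end{tikzpicture}
\caption{\subcap{a} Tilting four segments with $r=1$ at a node. \subcap{b} Gathering the crossings of an edge $uv$ near $u$. \subcap{c} The edge halfway through a linear morph that rotates it.}
\label{fig:step}
\end{figure}

\subsection{Single linear morphs}

Tilting gives an edge of $G$ one zigzag for each of its segments. To keep the complexity linear, we first make all but one of these segments negligibly short. The wires then lag behind the edges by one unit of spirality, but this lag does not accumulate. We say that an overlay has \emph{level $k$} if $|\sigma|\le k$ on the edges of $G$ and $|\sigma|\le k+1$ on the wires.

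\begin{lemma}\label{lem:step}
If $\Gamma$ has an overlay of level $k\ge1$, then one linear morph takes $\Gamma$ to a straight-line drawing $\Gamma'$ that has an overlay of level $k-1$. This morph maintains planarity and orthogonality and uses at most two bends per edge.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ such that distinct $x$-coordinates of vertices in $\Gamma$, and distinct $y$-coordinates, differ by more than $4\varepsilon$. For each edge $e=uv$, reroute the wires that cross $e$ by nested detours in a thin strip around $e$: they run along $e$ towards $u$, cross $e$ in their old order within distance $\varepsilon$ of $u$, and run back on the other side (see Fig.~\ref{fig:step}(b)). The new links have spirality $\sigma(e)$ or $\sigma(e)\pm1$, and $\sigma$ is unchanged elsewhere. So the resulting overlay $\Delta$ still has level $k$. Take $\tilde\Delta$ and $\Delta'$ from Lemma~\ref{lem:tilt}. Then $\Delta'$ has level $k-1$. Let $\Gamma'$ be the drawing of $G$ in $\Delta'$.

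From now on consider only the pieces of $\tilde\Delta$ that belong to $G$. Each of their endpoints is within distance $2\varepsilon$ of a unique vertex of $\Gamma$, and we \emph{snap} it to that vertex. This gives $\Gamma$ with virtual bends at its vertices. Our morph interpolates each piece from its snapped position to its position in $\Delta'$.

Snapping shrinks all pieces of an edge $e$ to points except for one, which becomes all of $e$. If $\sigma(e)=0$, then $e$ stays straight and keeps its direction. Otherwise the exceptional piece is a middle. The other middles of $e$ are points at both ends of the morph and hence throughout, while all stubs of $e$ grow in one common direction. So $e$ is a single zigzag for $0<t<1$ (see Fig.~\ref{fig:step}(c)), and we need only the two bends of that zigzag.

For planarity it remains to consider pieces $a$ and $b$ of different edges or isolated vertices of $G$. If they touch in $\tilde\Delta$, then they leave a common vertex in different directions, and they do so for all $t>0$. Otherwise, by Lemma~\ref{lem:zigzags} and up to symmetry, $a$ is left of $b$ in both $\tilde\Delta$ and $\Delta'$. By the choice of $\varepsilon$, piece $a$ is still weakly left of $b$ after snapping. So $a$ and $b$ are disjoint for $0<t<1$ by~$(\ast)$.
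\end{proof}

\begin{lemma}\label{lem:last}
If $\Gamma$ has an overlay of level $0$, then the linear morph from $\Gamma$ to $\Gamma_O$ maintains planarity and orthogonality and uses no bends.
\end{lemma}
\begin{proof}
Every edge has the same direction in $\Gamma$ and $\Gamma_O$, so it keeps this direction during the morph. Take $\tilde\Delta$ and $\Delta'$ from Lemma~\ref{lem:tilt}, this time without rerouting. The drawing of $G$ in $\tilde\Delta$ is $\Gamma$ itself, cut into pieces at its crossings. So the morph interpolates these pieces from $\tilde\Delta$ to $\Delta_O$. Since $\sigma'=0$, all wires in $\Delta'$ are straight.

Let $p$ and $q$ be nodes on $G$ with $p.x<q.x$ in $\Delta'$. We claim that $p.x\le q.x$ in $\Delta_O$. There, each of the two nodes has the $x$-coordinate of a vertex or lies on a vertical wire. So if $q.x<p.x$ in $\Delta_O$, then some vertical wire has $q$ weakly to its left and $p$ weakly to its right. By equivalence the same holds in $\Delta'$, where this wire is also a vertical line. This contradiction proves the claim, and the same argument applies to $y$-coordinates.

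By Lemma~\ref{lem:zigzags} and the claim, of any two disjoint pieces of $G$ one is left of (below) the other in $\tilde\Delta$, and weakly so in $\Delta_O$. They stay disjoint by $(\ast)$. Pieces that share a node leave it in different directions throughout.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma_I$ and $\Gamma_O$ be equivalent planar orthogonal drawings, of complexity $O(n)$, of a graph that need not be connected. If $\Gamma_I$ has spirality $s$, then $s+1$ linear morphs take $\Gamma_I$ to $\Gamma_O$ such that the drawing is planar, orthogonal, and of complexity $O(n)$ at all times. In particular, $O(n)$ linear morphs always suffice.
\end{theorem}
\begin{proof}
Consider the unified drawings and an equivalent set of wires of spirality $s$ in $\Gamma_I$. Every edge is crossed by a wire and has the same value of $\sigma$ as the crossing link. Hence the overlay has level $s$. Apply Lemma~\ref{lem:step} $s$ times and then Lemma~\ref{lem:last} once. At all times each edge of the unified graph has at most two bends. By Theorem~\ref{thm:wires} we can choose the wires such that $s=O(n)$.
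\end{proof}

As observed in~\cite{GV,GSV}, the lower bound of Alamdari~\etal~\cite{Alamdari} shows that $O(n)$ linear morphs is optimal in the worst case.

\end{document}
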